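\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hc}{\mathring{h}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Volume preserving Gauss curvature flow]{A short proof of convergence for the volume preserving Gauss curvature flow in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei, Yang and Zhou proved that the volume preserving flow by any positive power of the Gauss curvature deforms every closed convex hypersurface in $\HH$ $(n\geq 2)$ to a geodesic sphere, smoothly and exponentially fast. We give a short proof of this theorem. When the support function is measured from the moving barycenter of the enclosed domain, two applications of the scalar maximum principle bound the principal curvatures from both sides, uniformly in time. A third one gives the exponential rate. The proof uses no curvature measures, no Alexandrov reflection and no linearized stability theory.
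\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\geq 2$ and $\alpha>0$, and let $X_0$ be a smooth embedding of a closed connected manifold $M^n$ into the hyperbolic space $\HH$. The volume preserving Gauss curvature flow of $X_0$ is the solution $X:M\times[0,T)\to\HH$ of
\begin{equation}\label{flow}
\left\{\begin{aligned}
\partial_tX&=(\phi(t)-K^\alpha)\,\nu,\\
X(\cdot,0)&=X_0,
\end{aligned}\right.
\qquad\qquad
\phi(t)=\frac1{|M_t|}\int_{M_t}K^\alpha\,d\mu_t .
\end{equation}
Here $K$ and $\nu$ are the Gauss curvature and the outward unit normal of $M_t=X(M,t)$. The speed has mean zero, so the volume enclosed by $M_t$ is constant.

\begin{defn}
We call a smooth closed hypersurface of $\HH$ \emph{convex} if its principal curvatures $\kappa_1,\dots,\kappa_n$ are everywhere positive, and \emph{$h$-convex} if they are everywhere at least $1$.
\end{defn}

The purpose of this paper is to give a short proof of the following theorem.

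\begin{thm}[Wei--Yang--Zhou \cite{WYZ1}]\label{main}
Let $n\geq2$ and $\alpha>0$, and suppose that $M_0=X_0(M)$ is convex. Then \eqref{flow} has a unique smooth solution on $[0,\infty)$, and every $M_t$ is convex. As $t\to\infty$, $M_t$ converges exponentially in the smooth topology to a geodesic sphere enclosing the same volume as $M_0$.
\end{thm}

Results of this kind go back to Huisken's theorem \cite{Hui} on the volume preserving mean curvature flow in $\mathbb R^{n+1}$. In $\HH$, convergence was first obtained for $h$-convex initial data, by Cabezas-Rivas and Miquel \cite{CM} for the mean curvature and then for other speeds, for example in \cite{Mak,AW18}. Andrews, Chen and Wei \cite{ACW} weakened the hypothesis to positive sectional curvature. For $n\geq 2$, Theorem \ref{main} was the first such result to assume convexity alone.

The proof in \cite{WYZ1} transfers the flow to Euclidean space through the Klein model. In \cite{WYZ2} the same authors treated nonhomogeneous speeds and removed the projection, by applying the maximum principle to $\log(1/\kappa_{\min})+A\rho$, where $\rho$ is the distance to an interior point. This gives the simplest earlier proof that we know. In both papers the interior point is the center of an inball, which can be used only for a short time. Each change of center costs a constant factor, so the lower curvature bound deteriorates exponentially as $t\to\infty$. The limit must therefore be identified as a possibly nonsmooth convex body, by means of curvature measures and a rigidity theorem of Kohlmann. An Alexandrov reflection argument then shows that the centers converge, the curvature estimates are repeated, and linearized stability theory gives the rate. Zhang \cite{Zha} recently adapted this scheme to a shifted Gauss curvature flow.

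We instead let the center move continuously. In the hyperboloid model, consider the barycenter vector
\begin{equation}\label{bary}
P(t)=\frac1{|\Omega_0|}\int_{\Omega_t}Y\,dY\ \in\ \mathbb R^{1,n+1}
\end{equation}
of the domain $\Omega_t$ enclosed by $M_t$, where $dY$ is the hyperbolic volume element. Its velocity is controlled by the $L^1$ norm of the speed, and this norm is at most $2\phi|M_t|$ whatever the curvature is. So the motion of the center only adds errors of size $O(\phi)$ to the evolution equations, and the maximum principle arguments for both the lower and the upper curvature bound absorb such errors. This is the main new point. The resulting bounds are independent of time, and all of the convergence machinery described above becomes unnecessary. Two Minkowski formulas show that $M_t$ becomes umbilic, and the maximum principle for the traceless second fundamental form gives the rate.

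The other ingredients are known, although we include their proofs. The test function for the lower curvature bound is a variant of those in \cite{WYZ1,WYZ2,Zha}, and the one for the upper bound is Tso's \cite{Tso}. The monotone quermassintegral is the one used in \cite{WYZ1}; in Euclidean space, radius bounds were derived from such monotonicity in \cite{Sin,AW21}. The hyperbolic barycenter is classical (see \cite{Gal}), and Tenan \cite{Ten} follows a barycenter along another flow for a different purpose. The use of Minkowski formulas to characterize spheres is also classical \cite{Hsi,MR}. Obtaining the rate from the traceless second fundamental form goes back to Huisken \cite{Hui}; see Huang, Lin and Zhang \cite{HLZ} for the volume preserving mean curvature flow in $\HH$. Apart from basic hypersurface geometry, we quote only short time existence, two formulas of integral geometry (\S\ref{sec-quer}), and standard interior estimates for uniformly elliptic and parabolic equations (\S\ref{sec-long}).

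Section \ref{sec-pre} fixes the notation and records the evolution equations. Section \ref{sec-est} contains the uniform curvature estimates, and Section \ref{sec-long} the higher order estimates and long time existence. Convergence is proved in Section \ref{sec-conv}.

\section{Preliminaries}\label{sec-pre}

This section lists the standard identities on which the proof rests.

\subsection{Hyperbolic space}
We identify $\HH$ with the upper sheet of the hyperboloid $\langle Y,Y\rangle=-1$ in the Minkowski space $\mathbb R^{1,n+1}$. The position $X$ and the normal $\nu$ of a hypersurface are then vector valued functions. A closed connected immersed hypersurface with positive principal curvatures is embedded and bounds a compact convex set \cite{dCW}.

Let $g$, $\nabla$ and $h$ be the induced metric, connection and second fundamental form of such a hypersurface. We identify $h$ with the Weingarten map and write
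\[
b=h^{-1},\qquad r_i=\frac1{\kappa_i},\qquad H=\tr h,\qquad R=\tr b=\sum_ir_i,\qquad \hc=h-\frac Hn\,g .
\]
The Gauss and Weingarten formulas are
\begin{equation}\label{GW}
\nabla_i\nabla_jX=g_{ij}X-h_{ij}\nu,\qquad \nabla_i\nu=h_i^k\,\nabla_kX .
\end{equation}
By the Codazzi equations, $h_{ijk}=\nabla_kh_{ij}$ is totally symmetric. In particular $\nabla^j\hc_{ij}=\frac{n-1}n\nabla_iH$, so for $n\ge2$
\begin{equation}\label{codazzi}
|\nabla h|\leq C(n)\,|\nabla\hc| .
\end{equation}

For a vector $P\in\mathbb R^{1,n+1}$ put
\begin{equation}\label{uv}
v=-\langle P,X\rangle,\qquad u=-\langle P,\nu\rangle .
\end{equation}
If $P\in\HH$, then $v$ is the hyperbolic cosine of the distance to $P$, and $u$ is the usual support function. For any $P$, \eqref{GW} gives $\nabla_i\nabla_jv=vg_{ij}-uh_{ij}$. Contracting this with the divergence free tensors $g^{ij}$ and $Kb^{ij}$ and integrating, we obtain the Minkowski formulas
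\begin{equation}\label{mink}
\int_M(Hu-nv)\,d\mu=0,\qquad \int_MK\,(Rv-nu)\,d\mu=0 .
\end{equation}

\subsection{Evolution equations}
Throughout the paper,
\[
F=K^\alpha,\qquad \cL=\alpha F\,b^{kl}\nabla_k\nabla_l .
\]

\begin{lem}
A convex solution of \eqref{flow} satisfies $\partial_td\mu_t=(\phi-F)H\,d\mu_t$ and
\begin{align}
(\partial_t-\cL)X&=\big(\phi+(n\alpha-1)F\big)\nu-\alpha FR\,X,\label{evX}\\
(\partial_t-\cL)\nu&=\big(\phi-(n\alpha+1)F\big)X+\alpha FH\,\nu,\label{evnu}\\
(\partial_t-\cL)F&=\alpha F(F-\phi)(H-R),\label{evF}\\
(\partial_t-\cL)h_i^j&=Q_i^j+\alpha F(H+R)h_i^j-\big(\phi+(n\alpha-1)F\big)(h^2)_i^j+\big(\phi-(n\alpha+1)F\big)\delta_i^j,\label{evh}
\end{align}
where, in an orthonormal frame of principal directions,
\begin{equation}\label{Q}
Q_{ij}=\frac{\nabla_iF\,\nabla_jF}{F}-\alpha F\sum_{k,l}r_kr_l\,h_{ikl}h_{jkl}.
\end{equation}
\end{lem}

\begin{proof}
The standard formulas for a normal variation with speed $\phi-F$ give the evolution of $d\mu_t$ and
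\[
\partial_t\nu=\nabla F+(\phi-F)X,\qquad
\partial_th_i^j=\nabla_i\nabla^jF+(F-\phi)\big((h^2)_i^j-\delta_i^j\big).
\]
By \eqref{GW} and $\nabla_jF=\alpha Fb^{kl}h_{klj}$,
\[
\cL X=\alpha F(RX-n\nu),\qquad \cL\nu=\nabla F+\alpha F(nX-H\nu).
\]
This proves \eqref{evX} and \eqref{evnu}, and $\partial_tF=\alpha Fb^i_j\partial_th^j_i$ is \eqref{evF}. Finally, $\nabla_i\nabla_jF=\alpha Fb^{kl}\nabla_i\nabla_jh_{kl}+Q_{ij}$, and Simons' identity in $\HH$ reads
\[
b^{kl}\nabla_i\nabla_jh_{kl}=b^{kl}\nabla_k\nabla_lh_{ij}+(H+R)h_{ij}-n(h^2)_{ij}-ng_{ij}.
\]
This gives \eqref{evh}.
\end{proof}

\subsection{A quermassintegral}\label{sec-quer}
For a compact convex set $\Omega\subset\HH$, let $\cA(\Omega)$ be the invariant measure of the set of totally geodesic hyperplanes that meet $\Omega$. Up to a constant factor, this is the quermassintegral called $\cA_{n-1}$ in \cite{WYZ1}. We need two classical facts \cite{San,Sol}. First, by Crofton's formula the hyperplanes meeting a geodesic segment of length $\ell$ have measure $c_n\ell$, with $c_n>0$. Hence
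\begin{equation}\label{crofton}
\cA(\Omega)\geq c_n\operatorname{diam}\Omega .
\end{equation}
Second, with a suitable normalization of the measure,
\begin{equation}\label{var}
\frac d{dt}\cA(\Omega_t)=\int_{\partial\Omega_t}K\eta\,d\mu_t
\end{equation}
whenever smooth convex boundaries $\partial\Omega_t$ move with outward normal speed $\eta$ (see also \cite[Lemma 2.3]{ACW}).

\section{A priori estimates}\label{sec-est}

In this section we bound the principal curvatures above and below, independently of time. The flow is parabolic at convex hypersurfaces, so from any smooth convex initial hypersurface it has a unique smooth solution for a short time (see \cite{McC,Mak}). Let $[0,T)$ be the maximal interval on which the solution exists and is convex, and let $\Omega_t$ be the compact convex set bounded by $M_t$. From now on, $C$ denotes a positive constant that depends only on $n$, $\alpha$ and $M_0$, and may change from line to line.

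\subsection{Monotonicity and $C^0$ estimates}

\begin{lem}\label{lem-diam}
On $[0,T)$ we have
\begin{equation}\label{mono}
\frac d{dt}\cA(\Omega_t)=-\int_{M_t}\big(K-\phi^{1/\alpha}\big)\big(K^\alpha-\phi\big)\,d\mu_t\leq0 .
\end{equation}
Moreover, $\operatorname{diam}\Omega_t\leq D:=\cA(\Omega_0)/c_n$ and $|M_t|\leq C$.
\end{lem}

\begin{proof}
Since $K^\alpha-\phi$ has mean zero, \eqref{mono} follows from \eqref{var}. The diameter bound then follows from \eqref{crofton}. Thus $\Omega_t$ lies in a ball of radius $D$. The nearest point projection onto $\Omega_t$ is $1$-Lipschitz and maps the boundary of this ball onto $M_t$, which bounds $|M_t|$.
\end{proof}

For the rest of the paper, $u$ and $v$ are the functions \eqref{uv} associated with the barycenter vector $P=P(t)$ of \eqref{bary}.

\begin{lem}\label{lem-bary}
There is a constant $c=c(n,M_0)>0$ such that, on $M\times[0,T)$,
\begin{equation}\label{uvbound}
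1\leq v\leq \cosh D,\qquad 2c\leq u\leq \sinh D .
\end{equation}
Moreover,
\begin{align}
(\partial_t-\cL)v&\leq-\alpha FR+C(F+\phi),\label{evv}\\
(\partial_t-\cL)u&\geq\alpha FHu-C(F+\phi).\label{evu}
\end{align}
\end{lem}

\begin{proof}
Fix a point $X\in M_t$ with normal $\nu$. By convexity, each $Y\in\Omega_t$ can be written as $Y=(\cosh s)X+(\sinh s)e$, where $0\le s\leq D$ and $e\in T_X\HH$ is a unit vector with $\langle e,\nu\rangle\leq0$. Therefore
\begin{equation}\label{pointwise}
1\leq-\langle Y,X\rangle\leq\cosh D,\qquad 0\leq-\langle Y,\nu\rangle\leq\sinh D\qquad\text{for all }Y\in\Omega_t .
\end{equation}
Averaging over $Y$ gives all of \eqref{uvbound} except the positive lower bound for $u$.

Consider the slab $\{Y\in B_D(X):|\langle Y,\nu\rangle|\leq4c\}$. By the symmetry of $\HH$ its volume does not depend on $(X,\nu)$, and it tends to $0$ with $c$. Choose $c>0$ so that this volume is at most $|\Omega_0|/2$. Then $-\langle Y,\nu\rangle\geq4c$ on at least half of $\Omega_t$, and $-\langle Y,\nu\rangle\geq0$ on the rest. Hence $u\geq2c$.

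Next,
\[
P'(t)=\frac1{|\Omega_0|}\int_{M_t}(\phi-F)\,Y\,d\mu_t(Y),\qquad
\int_{M_t}|\phi-F|\,d\mu_t\leq\int_{M_t}(\phi+F)\,d\mu_t=2\phi|M_t| .
\]
Together with \eqref{pointwise} and Lemma \ref{lem-diam}, this gives
\begin{equation}\label{Pprime}
|\langle P',X\rangle|+|\langle P',\nu\rangle|\leq C\phi .
\end{equation}
By \eqref{evX} and \eqref{evnu},
\begin{align*}
(\partial_t-\cL)v&=\big(\phi+(n\alpha-1)F\big)u-\alpha FRv-\langle P',X\rangle,\\
(\partial_t-\cL)u&=\big(\phi-(n\alpha+1)F\big)v+\alpha FHu-\langle P',\nu\rangle .
\end{align*}
Now \eqref{evv} and \eqref{evu} follow from \eqref{uvbound} and \eqref{Pprime}.
\end{proof}

\subsection{Preserving convexity}
The next estimate requires no bound on $F$ or $\phi$, only their positivity.

\begin{prop}\label{prop-lower}
On $M\times[0,T)$ we have $R\leq C$. In particular $\kappa_i\geq1/C$.
\end{prop}

\begin{proof}
We compute in an orthonormal frame of principal directions at a point. Put $S=\sum_{i,k,l}r_i^2r_kr_lh_{ikl}^2$. Differentiating $R=\tr h^{-1}$ gives
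\[
\nabla_kR=-\sum_ir_i^2h_{iik},\qquad
(\partial_t-\cL)R=-\sum_ir_i^2(\partial_t-\cL)h_i^i-2\alpha FS .
\]
By \eqref{Q} we have $-\sum_ir_i^2Q_{ii}\leq\alpha FS$. Hence \eqref{evh} yields
\begin{align*}
(\partial_t-\cL)R&\leq-\alpha FS-\alpha F(H+R)R+n\big(\phi+(n\alpha-1)F\big)+\big((n\alpha+1)F-\phi\big)\sum_ir_i^2\\
&\leq-\alpha FS+(n\alpha+1)FR^2+\phi\Big(n-\frac{R^2}n\Big),
\end{align*}
where we used $HR\geq n^2$ and $R^2/n\leq\sum_ir_i^2\leq R^2$. By the Cauchy--Schwarz inequality,
\[
\sum_kr_k(\nabla_kR)^2\leq R\sum_{i,k}r_kr_i^3h_{iik}^2\leq RS,
\]
since the middle sum consists of the terms of $S$ with $l=i$. It follows that
\[
(\partial_t-\cL)\log R=\frac{(\partial_t-\cL)R}{R}+\frac{\alpha F}{R^2}\sum_kr_k(\nabla_kR)^2
\leq(n\alpha+1)FR+\phi\Big(\frac nR-\frac Rn\Big).
\]
Let $G=\log R+(n+2/\alpha)\,v$. By \eqref{evv},
\[
(\partial_t-\cL)G\leq F\,(C-R)+\phi\Big(C+\frac nR-\frac Rn\Big).
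\]
Both brackets are negative once $R$ exceeds a constant. So if $t_1<T$ and the maximum of $G$ on $M\times[0,t_1]$ is attained at a positive time, then $R\leq C$ at that point. Since $v$ is bounded, $G$ is bounded above independently of $t_1$, and so is $R$.
\end{proof}

\subsection{Upper bound of Gauss curvature}

\begin{prop}\label{prop-upper}
On $M\times[0,T)$ we have $K\leq C$. Consequently
\begin{equation}\label{curv}
1/C\leq\kappa_i\leq C,\qquad i=1,\dots,n .
\end{equation}
\end{prop}

\begin{proof}
Let $W=F/(u-c)$, and suppose that its maximum on $M\times[0,t_1]$ is attained at $(x_0,t_0)$ with $t_0>0$. By \eqref{uvbound}, $W$ and $F$ are comparable, so
\[
\phi(t_0)\leq\max_MF(\cdot,t_0)\leq CF(x_0,t_0).
\]
At $(x_0,t_0)$ we have $\nabla\log F=\nabla\log(u-c)$, so the gradient terms in $(\partial_t-\cL)\log W$ cancel. Using \eqref{evF}, \eqref{evu} and $R\leq C$, we find at this point
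\begin{align*}
0\leq\frac{(\partial_t-\cL)F}F-\frac{(\partial_t-\cL)u}{u-c}
&\leq\alpha FH+\alpha\phi R-\frac{\alpha FHu}{u-c}+C(F+\phi)\\
&\leq F\Big(C-\frac{\alpha c}{u-c}\,H\Big).
\end{align*}
Thus $nK^{1/n}\leq H\leq C$ at $(x_0,t_0)$. This bounds $W$, and hence $K$, independently of $t_1$. Finally, $\kappa_i\leq KR^{n-1}$.
\end{proof}

\section{Long time existence}\label{sec-long}

We now pass from \eqref{curv} to estimates of all orders. This step is routine. Since $K^\alpha$ need not be concave, we first estimate the speed and then work at fixed times, as in \cite{CS}. Besides the interior parabolic Schauder estimates \cite[Chapter IV]{Lie}, we use two facts about smooth functions on Euclidean domains. In each, the H\"older exponent and the bound depend only on the bounds assumed and on the domains.
\begin{itemize}
\item[(a)] (Krylov--Safonov; see \cite[Chapter VII]{Lie}.) A bounded solution of a linear uniformly parabolic equation, with bounded coefficients and bounded right hand side, satisfies an interior H\"older estimate in space and time.
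\item[(b)] (Evans--Krylov--Caffarelli; see \cite[Theorems 6.6 and 8.1]{CC}, applied to the concave operator $\det^{1/n}$.) If $C^{-1}I\leq \partial^2w\leq CI$ on a ball and $\det \partial^2w$ is bounded in a H\"older norm, then $\partial^2w$ satisfies an interior H\"older estimate.
\end{itemize}

\begin{prop}\label{prop-long}
We have $T=\infty$. There are constants $\rho_0>0$ and $C_m$, independent of $t$, such that each $M_t$ is a radial graph over $\mathbb S^n$ about some point, with radial function $\rho_0\leq\rho\leq D$ and $\|\rho\|_{C^m}\leq C_m$ for all $m$. In particular, each $|\nabla^mh|$ is bounded on $M\times[0,\infty)$.
\end{prop}

\begin{proof}
The number $-\langle P,P\rangle$ is the average of $\cosh\operatorname{dist}(Y,Z)$ over $\Omega_t\times\Omega_t$, so it lies in $[1,\cosh D]$. By \eqref{uvbound}, the point $p(t)=P/\sqrt{-\langle P,P\rangle}\in\HH$ therefore satisfies $-\langle p(t),\nu\rangle\geq\sinh2\rho_0$ for a constant $\rho_0>0$. The left side is the hyperbolic sine of the signed distance from $p(t)$ to a tangent hyperplane of $M_t$. Hence $B_{2\rho_0}(p(t))\subset\Omega_t$. The speed is bounded by \eqref{curv}, so there is $\tau\in(0,T)$ such that, for every $t_0\in[0,T)$ and $p=p(t_0)$,
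\begin{equation}\label{balls}
B_{\rho_0}(p)\subset\Omega_t\subset B_D(p)
\end{equation}
for all $t\in[0,T)$ with $|t-t_0|\leq\tau$. For these $t$, the convex hypersurface $M_t$ is a radial graph about $p$, and \eqref{balls} bounds its radial function $\rho$ in $C^1$.

Fix a unit vector $z\in T_p\HH$, and let $y$ range over the unit ball of $z^\perp\subset T_p\HH$. The point of $M_t$ in the direction $z+y$ is
\[
X=\lambda\,(wp+z+y),\qquad w=\sqrt{1+|y|^2}\,\coth\rho,\qquad\lambda=(w^2-1-|y|^2)^{-1/2}.
\]
In the coordinates $y$ we have $h_{ij}=-\lambda\langle p,\nu\rangle\,\partial_i\partial_jw$, and the normal speed is $\lambda\langle p,\nu\rangle\,\partial_tw$. So \eqref{curv} and \eqref{balls} give $C^{-1}I\leq\partial^2w\leq CI$, and
\begin{equation}\label{scalar}
K=\Theta_1\det\partial^2w,\qquad\partial_tw=\Theta_2\,(K^\alpha-\phi).
\end{equation}
Here $\Theta_1$ and $\Theta_2$ are fixed smooth positive functions of $(y,w,\partial w)$, evaluated on a fixed compact set.

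In these coordinates, \eqref{evF} is a linear uniformly parabolic equation for $F$ with bounded coefficients and bounded right hand side. Indeed, the Christoffel symbols involve at most two derivatives of $w$, and the tangential velocity of the parametrization is bounded. By (a), $F$ satisfies a H\"older estimate in $(y,t)$. By (b) and the first equation in \eqref{scalar}, $\partial^2w$ satisfies a H\"older estimate in $y$. Since $\partial_tw$ is bounded, interpolation gives H\"older estimates in $t$ for $\partial w$ and $\partial^2w$. Covering $\mathbb S^n$ by finitely many such charts, we see that the average $\phi$ of $F$ also satisfies a H\"older estimate in $t$.

Now differentiate the second equation in \eqref{scalar} repeatedly in $y$ and apply the Schauder estimates. No derivative of $\phi$ occurs. We obtain uniform bounds for all $C^m$ norms of $\rho(\cdot,t)$ whenever \eqref{balls} holds on the time interval $[t-\tau,t]$. This covers all $t\geq\tau$, and on $[0,\tau]$ the bounds follow from smoothness.

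If $T<\infty$, choose $t_0\in[\tau,T)$ with $T-t_0<\tau$. The radial functions about $p(t_0)$ converge smoothly as $t\to T$, and the limit hypersurface is convex by \eqref{curv}. Short time existence then extends the convex solution beyond $T$, a contradiction.
\end{proof}

By Proposition \ref{prop-long}, the manifolds $M_t$ are uniformly equivalent to the round sphere in every $C^m$ norm. We will use two elementary consequences, both as $t\to\infty$.
\begin{itemize}
\item[(I)] Functions on $M_t$ that have uniformly bounded gradients and tend to $0$ in $L^1$ tend to $0$ uniformly.
\item[(II)] If a tensor on $M_t$ or $\mathbb S^n$ is $O(e^{-\delta t})$ and each of its derivatives is uniformly bounded, then by interpolation each derivative is $O(e^{-\delta t/2})$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{sec-conv}

It remains to prove convergence. We show first that $M_t$ becomes umbilic, and then that it does so exponentially fast. Put $\bar\kappa(t)=\phi(t)^{1/(n\alpha)}$, which stays between two positive constants by \eqref{curv}. The symbol $o(1)$ denotes a quantity that tends to $0$ uniformly on $M$ as $t\to\infty$.

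\begin{lem}\label{lem-umb}
We have $\kappa_i=\bar\kappa+o(1)$ for each $i$, and $\liminf_{t\to\infty}\bar\kappa\geq\coth D>1$.
\end{lem}

\begin{proof}
Let $E(t)=\int_{M_t}(F-\phi)^2\,d\mu_t$. By \eqref{mono} and \eqref{curv}, $E\leq-C\frac d{dt}\cA(\Omega_t)$. As $\cA\geq0$, it follows that $\int_0^\infty E\,dt<\infty$. Since $F-\phi$ has mean zero,
\[
E'(t)=\int_{M_t}\Big(2(F-\phi)\,\partial_tF-H(F-\phi)^3\Big)d\mu_t,
\]
which is bounded by \eqref{evF} and Proposition \ref{prop-long}. Hence $E(t)\to0$. By (I), $F=\phi+o(1)$, that is, $K^{1/n}=\bar\kappa+o(1)$.

The two Minkowski formulas \eqref{mink}, used one after the other, now give
\begin{align*}
\int_{M_t}\Big(\big(H-nK^{1/n}\big)u+\big(K^{1/n}R-n\big)v\Big)d\mu_t
&=\int_{M_t}K^{1/n}(Rv-nu)\,d\mu_t\\
&=\int_{M_t}\big(K^{1/n}-\bar\kappa^{1-n}K\big)(Rv-nu)\,d\mu_t=o(1).
\end{align*}
Both $H-nK^{1/n}$ and $K^{1/n}R-n$ are nonnegative, by the inequality of arithmetic and geometric means. Since $u\geq2c$ and $v>0$, (I) shows that $H-nK^{1/n}=o(1)$. On the compact set of curvatures allowed by \eqref{curv}, this function vanishes only where $\kappa_1=\dots=\kappa_n$. Therefore $\kappa_i=K^{1/n}+o(1)=\bar\kappa+o(1)$.

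Finally, at a maximum point of the radial function, $M_t$ touches a geodesic sphere of radius at most $D$ from inside. At that point $\kappa_i\geq\coth D$.
\end{proof}

\begin{lem}\label{lem-exp}
There is $\delta>0$ such that $|\hc|\leq Ce^{-\delta t}$.
\end{lem}

\begin{proof}
Since $\hc$ is traceless, \eqref{evh} gives
\begin{align*}
\tfrac12(\partial_t-\cL)|\hc|^2={}&-\alpha F\sum_kr_k|\nabla_k\hc|^2+\langle\hc,Q\rangle\\
&+\alpha F(H+R)|\hc|^2-\big(\phi+(n\alpha-1)F\big)\langle\hc,h^2\rangle .
\end{align*}
By \eqref{curv}, \eqref{Q} and \eqref{codazzi}, the first line on the right is at most $(C|\hc|-C^{-1})|\nabla\hc|^2$. This is nonpositive for large $t$, because $|\hc|=o(1)$ by Lemma \ref{lem-umb}. The same lemma gives $F=\phi+o(1)$, $H+R=n(\bar\kappa+\bar\kappa^{-1})+o(1)$ and
\[
\langle\hc,h^2\rangle=\frac{2H}n|\hc|^2+\tr\hc^3=\big(2\bar\kappa+o(1)\big)|\hc|^2 .
\]
So the second line equals
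\[
\big(-n\alpha\phi\,(\bar\kappa-\bar\kappa^{-1})+o(1)\big)|\hc|^2 .
\]
Since $\liminf\bar\kappa>1$ and $\phi=\bar\kappa^{n\alpha}$, there is $\delta>0$ such that $(\partial_t-\cL)|\hc|^2\leq-2\delta|\hc|^2$ for all large $t$. The maximum principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop-long}, the unique solution exists and is convex for all time. By Lemma \ref{lem-exp}, (II) and \eqref{codazzi}, $|\nabla h|$ decays exponentially. Hence so does the speed, since
\[
|F-\phi|\leq\max_MF-\min_MF\leq C\max_M|\nabla h| .
\]
Choose $t_0\geq\tau$ so large that no point travels a distance $\rho_0$ after time $t_0$. Then \eqref{balls} holds with the single point $p=p(t_0)$ for all $t\geq t_0-\tau$. By the proof of Proposition \ref{prop-long}, the radial functions $\rho(\cdot,t)$ about $p$ are bounded in every $C^m$ for $t\geq t_0$. Since $|\partial_t\rho|\leq C|F-\phi|$, they converge exponentially in $C^0$, and by (II) in every $C^m$.

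The embeddings $X(\cdot,t)$ converge in the same sense. Indeed, they differ from the graph parametrizations by the flow of a vector field on $\mathbb S^n$. This field is $F-\phi$ times a smooth function of $\rho$ and its gradient, so it decays exponentially with all its derivatives.

The limit hypersurface is closed, and it is totally umbilic by Lemma \ref{lem-exp}. It is therefore a geodesic sphere. It encloses the volume $|\Omega_0|$ because every $M_t$ does.
\end{proof}

\end{document}
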